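\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\LL{\mathbf L}
\newcommand\bw{\mathbf w}
\newcommand\bP{\mathbf P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sst}{\mathrm{sst}}

\title[A cancellation proof of the MPS formula]{A cancellation proof of the MPS degeneration formula for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reineke, Stoppa and Weist lifted the degeneration formula of Manschot, Pioline and Sen to an identity of motives, with no restriction on the quiver, the dimension vector or the stability. We deduce this identity from one sign-reversing involution and Burnside's lemma, without the Harder-Narasimhan recursion and without induction. The same proof applies to quivers with relations. In a supplementary section we recover their comparison with Gromov-Witten theory by counting trees.
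\end{abstract}
\maketitle

\section{Introduction}

\noindent The MPS degeneration formula, found by J. Manschot, B. Pioline and A. Sen \cite{mps} in their study of black hole bound states, trades a vertex of dimension $n$ of a quiver for several vertices of dimension one, summed over the partitions of $n$. Its general form is the main theorem of M. Reineke, J. Stoppa and T. Weist \cite[Theorem 3.5]{rsw}, an identity between classes of semistable loci in a localized Grothendieck ring of varieties.

The proofs known to us all rest on the Harder-Narasimhan recursion of \cite{re}. In \cite[Appendix D]{mps} the formula is checked on the explicit solution of the recursion. In \cite{rsw} it is obtained for trivial stability from symmetric functions, and then in general by an induction which compares the recursions and the Euler forms of two quivers. S. Mozgovoy and M. Reineke \cite{mr} gave a more conceptual derivation from their abelian wall-crossing formula, which is a Harder-Narasimhan factorization in a quantum torus. For acyclic quivers there is also a physical derivation from residue formulae \cite{bmp}, in which the partitions arise as cycle types of permutations, as they will here.

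In Section \ref{main} we prove the motivic formula in full generality (Theorem \ref{mps}) by a direct comparison of its two sides. An involution writes each semistable locus as an alternating sum of varieties of chains of destabilizing subrepresentations. These varieties map to flag varieties. One side of the formula uses all flags and the other side uses finitely many, but the fibres are the same, so they never have to be computed. What is left is a statement about flag varieties, and this is Burnside's lemma. Thus no recursion is set up or solved, and the Euler form, symmetric functions and the quantum torus do not occur. Of Harder-Narasimhan theory only the one-line inequality \eqref{max} remains. Since the fibres may be arbitrary, the formula also holds on every invariant subvariety of the representation space (Proposition \ref{average}), for example on one cut out by relations. We have not seen this extension stated before.

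Both ingredients have a history. Lemma \ref{flags} is a form of Molien's formula for a Young subgroup. Lemma \ref{chains} is a motivic form of Reineke's Hall algebra identity \cite[Theorem 5.1]{re}, which is proved there by inverting the recursion and whose numerical evaluation is the input of \cite{mps}. Our involution is the combinatorial version of Quillen's conical contraction of a poset \cite[1.5]{qu}, and contractibility of a complex of destabilizing subspaces was used by Orlik \cite{or} for period domains. Our contribution is the observation that these two elementary facts suffice once the fibres are left unevaluated.

Section \ref{gw} is a supplement and is not needed for the main theorem. It treats the second result of \cite{rsw}, which matches the MPS formula for complete bipartite quivers with a degeneration formula in Gromov-Witten theory. We replace the scattering diagrams used there by a count of the stable trees of \cite[Section 5]{rsw}. The strategy of comparing initial values and jumps at walls is the one used by Alexandrov and Pioline \cite{ap} for the flow tree formula of abelian quivers; see \cite{ab} for the general case.

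\section{Recollections and notation}

\subsection{Quivers}
Let $Q$ be a finite quiver with vertex set $Q_0$; loops and oriented cycles are allowed. Fix a dimension vector $d\neq0$ and put $V=\bigoplus_{j\in Q_0}\C^{d_j}$. The group $G_d=\prod_j\GL_{d_j}$ acts on the space
\[R_d(Q)=\bigoplus_{\alpha:j\to k}\operatorname{Hom}(\C^{d_j},\C^{d_k})\]
of representations on $V$. We regard subrepresentations as graded subspaces $U=\bigoplus_jU_j$ of $V$.

A stability is given by integers $\Theta_j$ and positive integers $\kappa_j$, the levels. They define linear forms $\Theta,\kappa$ on dimension vectors and the slope $\mu=\Theta/\kappa$. Put $\theta=\Theta-\mu(d)\kappa$ and write $\theta(U)=\theta(\underline{\dim}\,U)$. We call $U$ \emph{destabilizing} if $\theta(U)>0$, that is, if $U$ is non-zero and has slope greater than $\mu(d)$. A representation is semistable if it has no destabilizing subrepresentation. The semistable locus of $Y\subset R_d(Q)$ is denoted by $Y^\sst$.

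\subsection{The Grothendieck ring}\label{ring}
Let $\LL$ be the class of the affine line and
\[\mathcal K=(K_0(\mathrm{Var}/\C)\otimes\Q)[\LL^{-1},(\LL^l-1)^{-1}:l\geq1].\]
We use the following standard facts \cite[Section 2]{br}. Classes are additive on constructible sets and multiplicative in Zariski locally trivial fibrations. They are preserved by bijective morphisms, hence by bijections with constructible graph. With $(q)_n=(1-q)\cdots(1-q^n)$ we have
\begin{equation}\label{classes}
[\GL_n]=(-1)^n\LL^{\binom n2}(\LL)_n,\qquad
[\Fl_{\mathbf n}]=\frac{(\LL)_n}{(\LL)_{n_0}\cdots(\LL)_{n_s}}.
\end{equation}
Here $\mathbf n=(n_0,\ldots,n_s)$ consists of non-negative integers with sum $n$, and $\Fl_{\mathbf n}$ is the variety of flags $0\subset F_1\subset\ldots\subset F_s\subset\C^n$ whose successive quotients have these dimensions. Every $\GL_n$-equivariant morphism to $\Fl_{\mathbf n}$ is a Zariski locally trivial fibration, because $\GL_n\to\Fl_{\mathbf n}$ has local sections.

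\section{Motivic MPS formula}\label{main}

We fix a vertex $i\in Q_0$ and put $n=d_i$.

\subsection{An identity for flags}
For a permutation $\sigma\in S_n$, a \emph{$\sigma$-subspace} of $\C^n$ is the span of the standard basis vectors indexed by a union of cycles of $\sigma$. Let $f_{\mathbf n}(\sigma)$ be the number of flags in $\Fl_{\mathbf n}$ consisting of $\sigma$-subspaces. Put $\Delta_\sigma(q)=\prod_c(1-q^{|c|})$, where $c$ runs over the cycles of $\sigma$.

\begin{lem}\label{flags} We have
\[\frac{[\Fl_{\mathbf n}]}{(\LL)_n}=\frac1{n!}\sum_{\sigma\in S_n}\frac{f_{\mathbf n}(\sigma)}{\Delta_\sigma(\LL)}.\]
\end{lem}

\begin{proof}
Let $S_n$ act on the pairs $(F,a)$, where $F\in\Fl_{\mathbf n}$ is a flag of coordinate subspaces and $a\in\Z_{\geq0}^n$. Give such a pair the weight $q^{a_1+\ldots+a_n}$. It is fixed by $\sigma$ exactly when $F$ consists of $\sigma$-subspaces and $a$ is constant on cycles, so the fixed pairs have total weight $f_{\mathbf n}(\sigma)/\Delta_\sigma(q)$. An orbit amounts to a tuple of partitions with at most $n_0,\ldots,n_s$ parts, so the orbits have total weight $\prod_k1/(q)_{n_k}$. By Burnside's lemma, applied in each degree, the second series is the average of the first. This identity holds in $\Q[q,(1-q^l)^{-1}:l\geq1]\subset\Q[[q]]$, so we may put $q=\LL$ and use \eqref{classes}.
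\end{proof}

\subsection{Chains of destabilizing subrepresentations}
Let $Y\subset R_d(Q)$ be a locally closed subvariety which is invariant under the factor $\GL_n$ of $G_d$ at $i$. Let $Y^\sigma\subset Y$ be the open set of representations having no destabilizing subrepresentation $U$ for which $U_i$ is a $\sigma$-subspace.

A \emph{chain} is a tuple $(X,U_1\subsetneq\ldots\subsetneq U_s)$, where $s\geq0$, $X\in Y$, and all $U_k$ are destabilizing subrepresentations of $X$. Its \emph{type} $e^*$ is the sequence of the dimension vectors of the $U_k$. There are finitely many types. The chains of type $e^*$ form a variety $Z_{e^*}$, closed in a product of $Y$ with Grassmannians. Let $Z_{e^*}^\sigma\subset Z_{e^*}$ be the closed subvariety where all $(U_k)_i$ are $\sigma$-subspaces.

\begin{lem}\label{chains} Writing $s$ for the length of $e^*$, we have
\[[Y^\sst]=\sum_{e^*}(-1)^s[Z_{e^*}],\qquad [Y^\sigma]=\sum_{e^*}(-1)^s[Z^\sigma_{e^*}].\]
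\end{lem}

\begin{proof}
We prove both formulae at once; for the second, we only admit subrepresentations $U$ such that $U_i$ is a $\sigma$-subspace. In either case the admitted subrepresentations of $X$ are closed under sums and intersections. If none of them is destabilizing, then $X$ carries only the chain with $s=0$, and these chains give the left hand side. We show that all other chains cancel.

Suppose then that $X$ has a destabilizing subrepresentation, and let $D$ be a subrepresentation on which $\theta$ is maximal. For every subrepresentation $U$ we have
\begin{equation}\label{max}
\theta(U+D)=\theta(U)+\theta(D)-\theta(U\cap D)\geq\theta(U).
\end{equation}
In particular a sum of maximizers is a maximizer, and we take $D=D(X)$ to be the largest one.

Given a chain on $X$, put $U_0=0$ and let $k\geq0$ be the last index with $D\not\subset U_k$. Then $W=U_k+D$ is destabilizing, by \eqref{max} if $k>0$ and because $W=D$ if $k=0$. It contains $U_k$ strictly, and it lies in $U_{k+1}$ if $k<s$. \emph{Delete $W$ from the chain if it occurs, and insert it otherwise.} As $W$ contains $D$, this changes neither $k$ nor $U_k$. It is therefore an involution, and it changes $s$ by one.

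The condition $D=D(X)$ says that $D$ is a subrepresentation of $X$ and that no subrepresentation has a lexicographically larger pair $(\theta,\dim)$. By Chevalley's theorem this condition, and with it the graph of the involution, is constructible. Hence the remaining chains of even length and those of odd length have the same class.
\end{proof}

\begin{pro}\label{average} We have
\[\frac{[Y^\sst]}{(\LL)_n}=\frac1{n!}\sum_{\sigma\in S_n}\frac{[Y^\sigma]}{\Delta_\sigma(\LL)}.\]
\end{pro}

\begin{proof}
Taking components at $i$ gives a $\GL_n$-equivariant morphism $Z_{e^*}\to\Fl_{\mathbf n}$, where $\mathbf n$ is determined by $e^*$. Let $\Phi$ be its fibre. Since $Z^\sigma_{e^*}$ is a union of $f_{\mathbf n}(\sigma)$ fibres, we have
\[[Z_{e^*}]=[\Fl_{\mathbf n}]\,[\Phi],\qquad[Z^\sigma_{e^*}]=f_{\mathbf n}(\sigma)\,[\Phi].\]
Multiply the identity of Lemma \ref{flags} by $(-1)^s[\Phi]$, sum over $e^*$, and apply Lemma \ref{chains}.
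\end{proof}

\subsection{The MPS formula}
It remains to rewrite the case $Y=R_d(Q)$ in the notation of \cite{rsw}. The quiver $\widehat Q$ has vertices $i_{k,l}$, for $k,l\geq1$, in place of $i$. An arrow between $i$ and $j\neq i$ becomes $l$ arrows, with the same orientation, between $i_{k,l}$ and $j$. A loop at $i$ becomes $ll'$ arrows $i_{k,l}\to i_{k',l'}$ for every ordered pair of new vertices, equal or not. We put $\widehat\Theta_{i_{k,l}}=l\Theta_i$ and $\widehat\kappa_{i_{k,l}}=l\kappa_i$; in \cite{rsw} one has $\kappa_i=1$. All other data are unchanged.

We write $m_*\vdash n$ if $m_*=(m_l)_{l\geq1}$ is a sequence of non-negative integers with $\sum_llm_l=n$. The dimension vector $\widehat d(m_*)$ agrees with $d$ at the old vertices. At $i_{k,l}$ it is $1$ for $k\leq m_l$ and $0$ otherwise.

\begin{thm}[{\cite[Theorem 3.5]{rsw}}]\label{mps}
For every quiver $Q$, dimension vector $d$, stability and vertex $i$, we have in $\mathcal K$
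\[\LL^{\binom{d_i}2}\frac{[R_d^\sst(Q)]}{[G_d]}
=\sum_{m_*\vdash d_i}\prod_{l\geq1}\frac1{m_l!}\left(\frac{(-1)^{l-1}}{l\,[\PP^{l-1}]}\right)^{m_l}
\frac{[R^\sst_{\widehat d(m_*)}(\widehat Q)]}{[G_{\widehat d(m_*)}]}.\]
\end{thm}

\begin{proof}
Take $Y=R_d(Q)$. Let $\sigma$ have $m_l$ cycles of length $l$, and label them by the vertices $i_{k,l}$ with $k\leq m_l$. Cut the matrix of each arrow $i\to j\neq i$ into columns, that of each arrow from $j\neq i$ to $i$ into rows, and that of each loop at $i$ into entries. This identifies $Y$ with $R_{\widehat d(m_*)}(\widehat Q)$.

A graded subspace $\widehat U$ for $\widehat Q$ consists of subspaces $U_j$ for $j\neq i$ and a set of cycles. So it is the same as a graded subspace $U\subset V$ for which $U_i$ is a $\sigma$-subspace. For both $U$ and $\widehat U$, being a subrepresentation means that the arrows away from $i$ respect the $U_j$, the chosen columns lie in the $U_j$, the rows not chosen vanish on the $U_j$, and the loop entries in a chosen column and a row not chosen are zero. Moreover $\widehat\Theta(\widehat U)=\Theta(U)$ and $\widehat\kappa(\widehat U)=\kappa(U)$. Hence $Y^\sigma\simeq R^\sst_{\widehat d(m_*)}(\widehat Q)$.

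Now multiply the identity of Proposition \ref{average} by $(-1)^n/g$, where $g=\prod_{j\neq i}[\GL_{d_j}]$. By \eqref{classes} and $\LL^l-1=[\PP^{l-1}][\GL_1]$ we have
\[\frac{(-1)^n}{g\,(\LL)_n}=\frac{\LL^{\binom n2}}{[G_d]},\qquad
\frac{(-1)^n}{g\,\Delta_\sigma(\LL)}=\frac1{[G_{\widehat d(m_*)}]}\prod_l\left(\frac{(-1)^{l-1}}{[\PP^{l-1}]}\right)^{m_l}.\]
There are $n!/\prod_lm_l!\,l^{m_l}$ permutations of cycle type $m_*$, and the theorem follows.
\end{proof}

Call $d$ \emph{coprime} if $\mu(e)\neq\mu(d)$ for all $0<e<d$; then every $\widehat d(m_*)$ is coprime as well. In this case $R_d^\sst(Q)$ is a principal $G_d/\C^*$-bundle over the moduli space $M_d(Q)$ of stable representations \cite{king}. The bundle is Zariski locally trivial, since $\gcd(d_j)=1$ makes $G_d/\C^*$ a direct factor of $G_d$. Thus $[M_d(Q)]=(\LL-1)[R_d^\sst(Q)]/[G_d]$. Taking virtual Poincar\'e polynomials, so that $\LL\mapsto t^2$, and putting $t=-1$, we obtain the formula for Euler characteristics.

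\begin{kor}\label{euler} If $d$ is coprime, then
\[\chi(M_d(Q))=\sum_{m_*\vdash d_i}\prod_{l\geq1}\frac1{m_l!}\left(\frac{(-1)^{l-1}}{l^2}\right)^{m_l}\chi(M_{\widehat d(m_*)}(\widehat Q)).\]
\end{kor}

\section{Comparison with the degeneration formula in Gromov-Witten theory}\label{gw}

Consider a complete bipartite quiver with all levels equal to $1$, and with $\Theta$ equal to $1$ at the sources and $0$ at the sinks. Let $\bP_1=(p_{1j})$ and $\bP_2=(p_{2j})$ be the dimensions at the sources and at the sinks. We assume that their sums $|\bP_1|,|\bP_2|$ are coprime, and write $M(\bP_1,\bP_2)$ for the moduli space.

Let $\bw=(\bw_1,\bw_2)$ be a pair of partitions of $|\bP_1|$ and $|\bP_2|$. Form a quiver with a source for each part of $\bw_1$ and a sink for each part of $\bw_2$. Call its vertex set $S$, and let $w_a$ be the part belonging to $a\in S$. There are $w_aw_b$ arrows from a source $a$ to a sink $b$. The level of $a$ is $w_a$, and $\Theta_a$ is $w_a$ at sources and $0$ at sinks. Let $M(\bw)$ be the moduli space for dimension one at every vertex. Applying Corollary \ref{euler} at each vertex of the original quiver in turn gives
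\begin{equation}\label{bip}
\chi(M(\bP_1,\bP_2))=\sum_{\bw}\chi(M(\bw))\prod_{a\in S}\frac{(-1)^{w_a-1}}{w_a^2}\prod_{r=1}^2\sum_{k^r}\prod_{j,w}\frac1{k^r_{w,j}!}.
\end{equation}
Here $k^r$ runs over the ways to choose a partition of each $p_{rj}$, with $k^r_{w,j}$ parts equal to $w$, such that all these parts together form $\bw_r$.

We quote two results on the Gromov-Witten invariants $N[(\bP_1,\bP_2)]$ and the relative invariants $N^{\rm rel}(\bw)$ of \cite{gps}. By \cite[Theorems 3.4 and 4.4]{gps}, the product $N^{\rm rel}(\bw)\prod_aw_a$ equals the tropical count $N^{\rm trop}(\bw)$ recalled below. With this substitution, the degeneration formula \cite[Proposition 5.3]{gps} reads
\begin{equation}\label{deg}
N[(\bP_1,\bP_2)]=\sum_{\bw}N^{\rm trop}(\bw)\prod_{a\in S}\frac{(-1)^{w_a-1}}{w_a^2}\prod_{r=1}^2\frac{\nu_r}{|\Aut(\bw_r)|}.
\end{equation}
Here $\Aut(\bw_r)$ permutes equal parts, and $\nu_r$ counts the ways to distribute the labelled parts of $\bw_r$ into groups with sums $p_{r1},p_{r2},\ldots$.

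\begin{thm}[{\cite[Theorem 4.1]{rsw}}]\label{equiv}
The right hand sides of \eqref{bip} and \eqref{deg} agree term by term. In particular, the correspondence $N[(\bP_1,\bP_2)]=\chi(M(\bP_1,\bP_2))$ turns either formula into the other.
\end{thm}

Each $k^r$ comes from $|\Aut(\bw_r)|/\prod_{j,w}k^r_{w,j}!$ of the distributions counted by $\nu_r$. So the coefficients agree, and the theorem reduces to the following statement, which is \cite[Proposition 4.3]{rsw}.

\begin{pro}\label{trop} We have $N^{\rm trop}(\bw)=\chi(M(\bw))$.
\end{pro}

Put $v_a=(w_a,0)$ for a source and $v_a=(0,w_a)$ for a sink. The number $N^{\rm trop}(\bw)$ counts trivalent rational tropical curves in $\R^2$ with one outgoing leg and, for each $a\in S$, one incoming leg of weighted direction $v_a$ on a prescribed generic line. The multiplicity of a curve is the product over its vertices of $|v\wedge v'|$, where $v,v'$ are the weighted directions of two of the adjacent edges.

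\begin{proof}
Choose generic real numbers $c_a$, in particular linearly independent over $\Q$. For $\emptyset\neq A\subset S$ and $x\in\R^2$ put
\[v_A=\sum_{a\in A}v_a,\qquad c_A=\sum_{a\in A}c_a,\qquad\theta_x(A)=v_A\wedge x+c_A.\]
Let $\ell_A$ be the line $\theta_x(A)=0$, oriented by $v_A$. These lines are distinct, and we take the $\ell_{\{a\}}$ as the prescribed ones. Call $x\in\ell_A$ \emph{general} if it lies on no $\ell_B$ with $B\subsetneq A$.

Suppose that $y\in\ell_A$ lies on $\ell_B$ and $\ell_{B'}$, where $B,B'\subsetneq A$. A non-trivial rational relation between $v_A,v_B,v_{B'}\in\Z^2$ then also holds between $c_A,c_B,c_{B'}$, hence between the indicator functions of $A,B,B'$. This forces $B'=B$ or $B'=A\setminus B$. So a non-general point $y$ of $\ell_A$ is $\ell_B\cap\ell_C$ for a unique splitting $A=B\sqcup C$ with $v_B\wedge v_C>0$, and $y$ is general on $\ell_B$ and on $\ell_C$.

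\emph{Curves.} By balancing and the additivity of $\theta_x$, a curve with set of incoming legs $A$ has its outgoing leg on $\ell_A$, with weighted direction $v_A$. For general $x\in\ell_A$, let $N_A(x)$ count with multiplicity those curves whose outgoing leg contains $x$. We have $N_{\{a\}}=1$. For $|A|\geq2$, cutting at the last vertex gives
\begin{equation}\label{rec}
N_A(x)=\sum_y(v_B\wedge v_C)\,N_B(y)\,N_C(y),
\end{equation}
where $y=\ell_B\cap\ell_C$ runs over the non-general points of $\ell_A$ preceding $x$.

\emph{Trees.} Take a spanning tree of the full subquiver on $A$. Deleting one of its arrows $\alpha$ leaves two components; let $B_\alpha$ be the one where $\alpha$ starts. Call the tree \emph{stable at} $x\in\ell_A$ if all $\theta_x(B_\alpha)$ are positive, and let $T_A(x)$ be the number of such trees. For $K\subset A$ we have
\begin{equation}\label{flow}
\theta_x(K)=\sum_{\alpha\text{ leaves }K}\theta_x(B_\alpha)-\sum_{\alpha\text{ enters }K}\theta_x(B_\alpha).
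\end{equation}
Indeed, both sides are additive in $K$, and for a single vertex this follows from $\theta_x(A)=0$ by deleting the vertex.

Clearly $T_{\{a\}}=1$. We claim that $T_A$ satisfies \eqref{rec} for $|A|\geq2$. Far back on $\ell_A$ we have $T_A=0$: if there is a spanning tree at all, then $A$ contains a source $a$ and a sink, so $\theta_x(\{a\})<0$ there, and \eqref{flow} excludes stability. When $x$ passes $y=\ell_B\cap\ell_C$, the number $\theta_x(B)=-\theta_x(C)$ becomes positive, and no other subset of $A$ changes sign. So the only trees affected consist of a tree on $B$, a tree on $C$ and one connecting arrow. As $\theta_y(B)=\theta_y(C)=0$, the conditions at the other arrows say that the two smaller trees are stable at $y$. If they are, the tree is gained when the connecting arrow runs from $B$ to $C$, and lost when it runs from $C$ to $B$. The number of arrows of the first kind minus the number of the second kind is $v_B\wedge v_C$. This proves the claim, so $T_A=N_A$ at general points, by induction on $|A|$.

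Finally take $x$ far ahead on $\ell_S$, so that $N_S(x)=N^{\rm trop}(\bw)$. For $\emptyset\neq K\subsetneq S$ coprimality gives $v_K\wedge v_S\neq0$. Thus $\theta_x(K)$ has the sign of $v_K\wedge v_S$, which is that of $\mu(K)-\mu(S)$. Stratify $M(\bw)$ by the set of non-zero arrows. For a stable representation these form a connected graph on $S$, and the stratum is a torus whose dimension is the first Betti number of this graph. So $\chi(M(\bw))$ counts the spanning trees which support a stable representation. The subrepresentations on such a tree are the sets $K$ which no arrow leaves, among them all $S\setminus B_\alpha$. By \eqref{flow}, the trees counted are exactly those stable at $x$. Hence $\chi(M(\bw))=T_S(x)=N_S(x)$.
\end{proof}

\end{document}
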